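\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\famS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{introdisc}{Theorem \ref{thm:discrete}}
\newtheorem*{introprof}{Theorem \ref{thm:profinite}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Relative extensions and derivations of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wilkes's theorem that the second cohomology of a
discrete or profinite group pair classifies its relative extensions. Each
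relative extension is realised as a subgroup of one fixed semidirect product,
in which both its splittings and its cohomology class can be read off. One
argument serves for discrete and profinite pairs, and it uses no cohomology
beyond the description of $H^1$ by derivations.
\end{abstract}

\section{Introduction}

The extensions of a group $G$ by a $G$-module $A$ are classified by $H^2(G;A)$.
When $G$ comes with a family of subgroups $\famS=\{S_x\}_{x\in X}$, there is
also a relative cohomology group $H^2(G,\famS;A)$, and it is natural to ask
what this group classifies. Wilkes \cite{Wil22} showed that the answer is
\emph{relative extensions}: extensions of $G$ by $A$ equipped with a splitting
over every $S_x$, each splitting being taken up to conjugation by $A$
(Definition~\ref{def:relext}). We give a new proof of his result, which has two
parts \cite[Theorems 4.2 and 5.5]{Wil22}.

\begin{introdisc}
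For every discrete group pair $(G,\famS)$ and every $G$-module $A$, the
equivalence classes of relative extensions of $(G,\famS)$ by $A$ are in natural
bijection with $H^2(G,\famS;A)$.
\end{introdisc}

In the second part $X$ is an arbitrary profinite space, and the subgroups,
splittings and conjugating elements all vary continuously over it.

\begin{introprof}
For every profinite group pair $(G,\famS)$ and every finite $G$-module $A$, the
equivalence classes of relative extensions of $(G,\famS)$ by $A$ are in natural
bijection with $H^2(G,\famS;A)$.
\end{introprof}

The proof in \cite{Wil22} compares the bar resolutions of $G$ and of the $S_x$
by means of chain maps, homotopies and homotopies between homotopies. For
profinite pairs these cannot always be chosen continuously in $x$. The
comparison is therefore made in finite quotients of $\famS$, and the outcomes
are shown to be compatible in a direct limit. We know of no other proof of the
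profinite theorem. For discrete groups there is earlier work of Farjoun and
Segev \cite[Proposition 2.6 and Remark 2.7]{FS14}, who trace the notion to
Hochschild \cite{Hoc56}. They classify central extensions relative to a single
homomorphism by the cohomology of a mapping cone, using the absolute
classification and the Five Lemma, and they remark that other coefficients can
be treated similarly.

Our starting point is that $H^2(G,\famS;A)$ is, by its definition, a
\emph{first} cohomology group. It equals $H^1(G;M/A)$, where $M$ is the module
of continuous functions $\bigsqcup_x G/S_x\to A$ and $A\subseteq M$ consists of
the constants. A derivation $\xi\colon G\to M/A$ gives an extension
\[E_\xi=\{(m,g)\in M\rtimes G \mid m+A=\xi(g)\},\]
which is split over $S_x$ by requiring $m$ to vanish at the coset $1S_x$.
Conversely, a relative extension $E$ embeds in $M\rtimes G$ through the
derivation $e\mapsto t-et$, where $t\colon E\times X\to A$ is a function that we
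call a \emph{coordinate}. Changing $t$ changes $\xi$ by a principal derivation,
and a few lines of compactness supply a continuous $t$ in the profinite case.
No resolutions, factor sets, profinite direct sums or limits are needed. Nor do
we use Shapiro's Lemma, the classification of absolute extensions, or any
result of \cite{Wil22}. The bijection obtained is the one constructed by
Wilkes, so his applications to projective pairs \cite[Section 6]{Wil22}, which
we do not revisit, can be based on this proof.

The idea of such an embedding is old. It is that of the Kaloujnine--Krasner
theorem \cite{KK51} and of Neumann's twisted wreath products \cite{Neu63}. The
statement closest to ours is due to Zavarnitsine \cite[Theorem 2]{Zav17}: for a
single subgroup $S$ of a discrete group, an extension embeds in $M\rtimes G$,
compatibly with $A$ and $G$, if and only if it splits over $S$. He deduces this
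from Shapiro's Lemma and the absolute classification. For central extensions
with no subgroups present, our coordinates are known as connection cochains;
see for example \cite{Mar19}. What we add is that the embedding records the
splittings and their equivalence exactly, and that it can be made continuously
over $X$. Together these two facts give the whole classification.

Section~\ref{sec:background} recalls the definition of relative cohomology and
rewrites it in terms of $M$. Section~\ref{sec:main} contains the two
constructions, for discrete and profinite pairs at once, and completes the
discrete case. Section~\ref{sec:profinite} produces coordinates for profinite
pairs.

\begin{cnv}\leavevmode
\begin{itemize}
\item In the \emph{discrete case} all groups and sets have the discrete
topology and $A$ is any $G$-module; statements about continuity may then be
ignored. In the \emph{profinite case} $G$, $E$ and $X$ are profinite and $A$ is
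a finite discrete $G$-module.
\item Homomorphisms and derivations are continuous, and actions are on the
left.
\item Modules are written additively, except that $A$ is written
multiplicatively when its elements are multiplied inside an extension $E$.
\item The product in $M\rtimes G$ is $(m,g)(m',g')=(m+gm',gg')$.
\item The index set $X$ is non-empty, as the exactness of
\eqref{eq:deltadisc} and \eqref{eq:deltaprof} requires. (For the empty family,
relative cohomology is by convention absolute cohomology, and the theorems are
the classical ones.)
\end{itemize}
\end{cnv}

\section{Background}\label{sec:background}

\subsection{Functions and derivations}\label{sec:functions}

For a space $Z$, let $C(Z,A)$ be the group of continuous functions $Z\to A$,
with the discrete topology. Evaluation $C(Z,A)\times Z\to A$ is continuous. A
group $H$ acting continuously on $Z$ and on $A$ acts on $C(Z,A)$ by
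\[(hm)(z)=h\cdot m(h^{-1}z).\]
If $Z$ is compact then this action is continuous. Indeed, the locally constant
function $(h,z)\mapsto (hm)(z)-m(z)$ vanishes on $\{1\}\times Z$, hence on
$V\times Z$ for a neighbourhood $V$ of $1$, so $m$ has open stabiliser.

A \emph{derivation} from $G$ to a discrete $G$-module $N$ is a continuous map
$\xi$ with $\xi(gh)=\xi(g)+g\xi(h)$; this identity says that
$g\mapsto(\xi(g),g)$ is a homomorphism to $N\rtimes G$. The group $H^1(G;N)$
consists of the derivations modulo the \emph{principal} ones, $g\mapsto n-gn$.
For profinite groups see \cite[Section 6.8]{RZ00}.

\subsection{Relative cohomology}

A \emph{discrete group pair} is a group $G$ with a family
$\famS=\{S_x\}_{x\in X}$ of subgroups, repetitions allowed. Put
$G/\famS=\bigsqcup_{x\in X}G/S_x$. The notation $gS_x$ for a point of this set
is understood to remember the index $x$. As in \cite{BE78}, define $\Delta$ by
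the exact sequence
\begin{equation}\label{eq:deltadisc}
0\to\Delta\to\Z[G/\famS]\to\Z\to0,
\end{equation}
in which every point of $G/\famS$ is sent to $1$.

In a \emph{profinite group pair} \cite{Wil17}, $G$ and $X$ are profinite and
the set $\{(s,x)\mid s\in S_x\}$, also denoted by $\famS$, is closed in
$G\times X$. The quotient topology from $G\times X$ makes $G/\famS$ a profinite
$G$-space. Fix a non-empty set of primes $\pi$ containing those that divide
$|A|$, write $\Z_\pi=\prod_{\ell\in\pi}\Z_\ell$, and define $\Delta$ using the
free profinite $\Z_\pi$-module on $G/\famS$:
\begin{equation}\label{eq:deltaprof}
0\to\Delta\to\Z_\pi[\![G/\famS]\!]\to\Z_\pi\to0.
\end{equation}

In both cases the definition of relative cohomology is
\[H^n(G,\famS;A)=H^{n-1}(G;\Hom(\Delta,A)),\]
with the diagonal action on $\Hom(\Delta,A)$. Set
\[M=C(G/\famS,A)\]
and identify $A$ with the submodule of constant functions. Any point of
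$G/\famS$ splits \eqref{eq:deltadisc} or \eqref{eq:deltaprof} as a sequence of
topological abelian groups, so $\Hom(-,A)$ preserves its exactness. By the
universal property of a free module, the resulting sequence of $G$-modules is
$0\to A\to M\to\Hom(\Delta,A)\to0$. Therefore
\begin{equation}\label{eq:H1}
H^2(G,\famS;A)=H^1(G;M/A).
\end{equation}

\section{Relative extensions and derivations}\label{sec:main}

Until Theorem~\ref{thm:discrete} we may be in either the discrete or the
profinite case. The objects to be classified are those of
\cite[Definitions 4.1 and 5.1]{Wil22}.

\begin{defn}\label{def:relext}
A \emph{relative extension} $(E,q)$ of $(G,\famS)$ by $A$ consists of an
extension
\[0\to A\to E\xrightarrow{\;p\;}G\to1\]
inducing the given action on $A$, and homomorphisms $q_x\colon S_x\to E$ with
$pq_x=\id$, such that $q\colon(s,x)\mapsto q_x(s)$ is continuous.

It is \emph{equivalent} to $(\widetilde E,\tilde q)$ if there are an isomorphism
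$f\colon E\to\widetilde E$ inducing the identity on $A$ and on $G$, and a
continuous map $x\mapsto a_x$ from $X$ to $A$, such that
$\tilde q_x(s)=a_x\,f(q_x(s))\,a_x^{-1}$ for all $x\in X$ and $s\in S_x$.
\end{defn}

Any homomorphism $E\to\widetilde E$ inducing the identity on $A$ and $G$ is
bijective. It is then an isomorphism of topological groups, the two groups
being both discrete or both profinite.

\subsection{Extensions from derivations}

Let $\xi\colon G\to M/A$ be a derivation. Its graph is a subgroup of
$(M/A)\rtimes G$, whose preimage in $M\rtimes G$ is
\[E_\xi=\{(m,g)\mid m+A=\xi(g)\}.\]
Projection to $G$ makes $E_\xi$ an extension of $G$ by $A=A\times\{1\}$, with
the given action on $A$.

For $s\in S_x$, the coset $\xi(s)$ contains exactly one function $m$ with
$m(1S_x)=0$. Define $q^\xi_x(s)=(m,s)$ for this $m$. The functions vanishing at
$1S_x$ form an $S_x$-submodule of $M$, because $S_x$ fixes that point. Hence
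$q^\xi_x$ is a homomorphism.

In the profinite case $\xi$ is locally constant with finite image. The union
$F\subseteq M$ of the cosets $\xi(g)$ is thus finite, and $E_\xi$ is closed in
$F\times G$, so $E_\xi$ is profinite. For each $m\in M$, on the open subset of
$\famS$ where $\xi(s)=m+A$ we have $q^\xi_x(s)=(m-m(1S_x),s)$, which is
continuous in $(s,x)$. So in both cases $(E_\xi,q^\xi)$ is a relative extension.

\subsection{Derivations from extensions}

\begin{defn}
A \emph{coordinate} on a relative extension $(E,q)$ is a continuous function
$t\colon E\times X\to A$ such that
\begin{equation}\label{eq:coord}
t(a\,e\,q_x(s),x)=a+t(e,x)\qquad(a\in A,\ e\in E,\ x\in X,\ s\in S_x).
\end{equation}
\end{defn}

We shall see later that coordinates always exist. Let $E$ act on $E\times X$ by
left multiplication on the first factor, and on $A$ and $M$ through $p$. By
Section~\ref{sec:functions}, $C(E\times X,A)$ is a discrete $E$-module. The map
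\[E\times X\to G/\famS,\qquad (e,x)\mapsto p(e)S_x\]
is an equivariant quotient map with fibres $Ae\,q_x(S_x)\times\{x\}$. We use it
to regard $M$ as the submodule of $C(E\times X,A)$ consisting of the functions
constant on these fibres. Then, if $t$ is one coordinate, the set of all
coordinates is $t+M$.

\begin{lem}\label{lem:embed}
Let $t$ be a coordinate on $(E,q)$. Then $t-et\in M$ for all $e\in E$, the
formula
\[\xi_t(p(e))=(t-et)+A\]
defines a derivation $\xi_t\colon G\to M/A$, and $(E,q)$ is equivalent to
$(E_{\xi_t},q^{\xi_t})$.
\end{lem}

\begin{proof}
Since $e^{-1}ae=p(e)^{-1}\cdot a$, we have
\[(et)(a\,e'q_x(s),x)
 =p(e)\cdot\bigl(p(e)^{-1}\cdot a+t(e^{-1}e',x)\bigr)=a+(et)(e',x).\]
So $et$ is also a coordinate, and $t-et\in M$. The map $e\mapsto t-et$ is a
derivation, being principal as a map to $C(E\times X,A)$. Hence
\[f\colon E\to M\rtimes G,\qquad f(e)=(t-et,\,p(e))\]
is a homomorphism. For $a\in A$, equation \eqref{eq:coord} gives $at=t-a$, so
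$f(a)=(a,1)$. Thus $f$ induces a homomorphism $G=E/A\to(M/A)\rtimes G$, which
is to say that $\xi_t$ is a well-defined derivation. Moreover $f$ maps $E$ into
$E_{\xi_t}$ and induces the identity on $A$ and on $G$.

To compare the splittings, put $a_x=-t(1,x)$, which is continuous in $x$. For
$s\in S_x$, the first entry of $a_x\,f(q_x(s))\,a_x^{-1}$ is
$a_x+(t-q_x(s)t)-s\cdot a_x$. Its value at $1S_x$ is
\[a_x+t(1,x)-s\cdot t(q_x(s)^{-1},x)-s\cdot a_x=0,\]
because $t(q_x(s)^{-1},x)=t(1,x)$. So
$a_x\,f(q_x(s))\,a_x^{-1}=q_x^{\xi_t}(s)$.
\end{proof}

\begin{lem}\label{lem:class}
Suppose that $(E,q)$ has a coordinate. As $t$ ranges over its coordinates,
$\xi_t$ ranges over all the representatives of one class in $H^1(G;M/A)$. Any
equivalent relative extension also has a coordinate and gives the same class.
\end{lem}

\begin{proof}
The coordinates are the functions $t+m$ with $m\in M$, and
$\xi_{t+m}(g)-\xi_t(g)=(m-gm)+A$. This proves the first assertion.

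For the second, use $f$ to identify the two groups, so that
$\tilde q_x(s)=a_xq_x(s)a_x^{-1}$. Define an endomorphism $R$ of $C(E\times X,A)$
by $(Ru)(e,x)=u(ea_x,x)$. It commutes with the action of $E$ and fixes $M$
pointwise. Since $\tilde q_x(s)a_x=a_xq_x(s)$, the function $Rt$ is a coordinate
on $(E,\tilde q)$. Finally $Rt-eRt=R(t-et)=t-et$, so $\xi_{Rt}=\xi_t$.
\end{proof}

\begin{lem}\label{lem:model}
For any derivation $\xi\colon G\to M/A$, the function $t((m,g),x)=m(gS_x)$ is a
coordinate on $(E_\xi,q^\xi)$, and $\xi_t=\xi$.
\end{lem}

\begin{proof}
The function $t$ is continuous because evaluation is. For $e=(m,g)$ and $e'$ in
$E_\xi$, the product rule in $M\rtimes G$ gives
\begin{equation}\label{eq:product}
t(ee',x)=m\bigl(p(ee')S_x\bigr)+g\cdot t(e',x).
\end{equation}
Taking $e=(a,1)$ yields $t(ae',x)=a+t(e',x)$. Taking $e'=q^\xi_x(s)$, for which
$t(e',x)=0$, yields $t(e\,q^\xi_x(s),x)=t(e,x)$. So $t$ is a coordinate. The last
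term of \eqref{eq:product} is $(et)(ee',x)$, so that equation also says that
$t-et=m$. Hence $\xi_t(g)=m+A=\xi(g)$.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:bijection}
The rule $[\xi]\mapsto(E_\xi,q^\xi)$ is a bijection from $H^2(G,\famS;A)$ to the
set of equivalence classes of relative extensions that have a coordinate. It is
natural in $A$ and in $(G,\famS)$, and it sends $0$ to the trivial relative
extension, namely $A\rtimes G$ with $q_x(s)=(0,s)$.
\end{prop}

\begin{proof}
By \eqref{eq:H1} and Lemma~\ref{lem:class}, $(E,q)\mapsto[\xi_t]$ is a
well-defined map in the opposite direction. If two relative extensions give the
class $[\xi]$, then by Lemma~\ref{lem:class} each has a coordinate giving $\xi$
itself, and by Lemma~\ref{lem:embed} both are equivalent to $(E_\xi,q^\xi)$. So
this map is injective. By Lemma~\ref{lem:model} it is surjective, with the
stated inverse. By construction $(E_0,q^0)$ is the trivial relative extension.

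A module homomorphism $\alpha\colon A\to B$ gives a homomorphism
$E_\xi\to E_{\alpha_*\xi}$, $(m,g)\mapsto(\alpha\circ m,g)$. This induces
$\alpha$ on the kernels and the identity on $G$, and it respects the splittings.
It therefore exhibits $(E_{\alpha_*\xi},q^{\alpha_*\xi})$ as the pushout of
$(E_\xi,q^\xi)$ along $\alpha$.

A map of pairs $(G',\famS')\to(G,\famS)$ is a homomorphism $\phi\colon G'\to G$
with a continuous map $\lambda\colon X'\to X$ such that
$\phi(S'_y)\subseteq S_{\lambda(y)}$. Put
$(\phi^*m)(g'S'_y)=m(\phi(g')S_{\lambda(y)})$. The induced map on cohomology sends
$\xi$ to $\xi'=\phi^*\circ\xi\circ\phi$. The pullback of $(E_\xi,q^\xi)$ is
$E_\xi\times_GG'$ with splittings $s\mapsto(q^\xi_{\lambda(y)}(\phi(s)),s)$, and
$((m,g),g')\mapsto(\phi^*m,g')$ is an equivalence from it to
$(E_{\xi'},q^{\xi'})$.
\end{proof}

It remains to find coordinates. In both cases they come from the following
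observation.

\begin{lem}\label{lem:free}
Let $U$ be an open subgroup of $E$ with $U\cap A=1$. There is a continuous
function $t_U\colon E\to A$ with $t_U(aeu)=a+t_U(e)$ for all $a\in A$, $e\in E$
and $u\in U$.
\end{lem}

\begin{proof}
The group $A$ acts freely on the discrete set $E/U$, since $aeU=eU$ implies
$e^{-1}ae\in U\cap A$. Choose one point in each orbit, and let $t_U(e)$ be the
unique element of $A$ that carries a chosen point to $eU$.
\end{proof}

\begin{theorem}\label{thm:discrete}
For every discrete group pair $(G,\famS)$ and every $G$-module $A$, the
equivalence classes of relative extensions of $(G,\famS)$ by $A$ are in natural
bijection with $H^2(G,\famS;A)$.
\end{theorem}

\begin{proof}
Given $(E,q)$, each subgroup $q_x(S_x)$ meets $A$ trivially, so
$t(e,x)=t_{q_x(S_x)}(e)$ is a coordinate. Apply
Proposition~\ref{prop:bijection}.
\end{proof}

\section{The profinite case}\label{sec:profinite}

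\subsection{Continuous coordinates}

For a profinite pair the subgroups $q_x(S_x)$ need not be open, and they vary
with $x$. We deal with both points by enlarging them.

\begin{lem}\label{lem:exists}
Every relative extension $(E,q)$ of a profinite group pair by a finite module
$A$ has a coordinate.
\end{lem}

\begin{proof}
Let $x\in X$. The closed subgroup $q_x(S_x)$ is the intersection of the open
subgroups containing it, and it meets the finite group $A$ trivially. So it
lies in an open subgroup $U_x$ with $U_x\cap A=1$. The set
\[W_x=\{y\in X\mid q_y(S_y)\subseteq U_x\}\]
contains $x$. It is open, since its complement is the projection to $X$ of the
compact set $q^{-1}(E\smallsetminus U_x)\subseteq\famS$. As $X$ is profinite, it
has a partition into finitely many clopen sets $X_j$, each contained in some
$W_{x_j}$. Write $U_j=U_{x_j}$ and, using Lemma~\ref{lem:free}, put
\[t(e,x)=t_{U_j}(e)\qquad(x\in X_j).\]
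This function is continuous, and it satisfies \eqref{eq:coord} because
$q_x(S_x)\subseteq U_j$ for $x\in X_j$.
\end{proof}

Proposition~\ref{prop:bijection} and Lemma~\ref{lem:exists} together prove the
theorem.

\begin{theorem}\label{thm:profinite}
For every profinite group pair $(G,\famS)$ and every finite $G$-module $A$, the
equivalence classes of relative extensions of $(G,\famS)$ by $A$ are in natural
bijection with $H^2(G,\famS;A)$.\qed
\end{theorem}

\subsection{Comparison with the original proof}

Neither of the following remarks is needed above.

\begin{rmk}
Our bijection is that of \cite{Wil22}, in both cases. Lift $\xi$ to a
continuous map $\eta\colon G\to M$ with $\eta(1)=0$, and put
$\zeta(g,h)=\eta(g)+g\eta(h)-\eta(gh)\in A$. If $A\times G$ is identified with
$E_\xi$ by $(a,g)\mapsto(a+\eta(g),g)$, the product and the splittings become
\[(a,g)(b,h)=(a+g\cdot b+\zeta(g,h),gh),\qquad
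  q^\xi_x(s)=(-\eta(s)(1S_x),s).\]
These are the formulae of \cite[Section 4.1]{Wil22}.
\end{rmk}

\begin{rmk}
The obstruction described in \cite[Section 5.1]{Wil22} comes from the fact that
coset representatives for $S_x$ in $G$ cannot always be chosen continuously in
$x$. In the example given there, $|G|=2$, $X=\N\cup\{\infty\}$, $S_n=1$ and
$S_\infty=G$, and the map $G\times X\to G/\famS$ has no continuous section. Our
proof never asks for such a section. The zero set of a coordinate is instead a
section of
\[\bigsqcup_{x\in X}E/q_x(S_x)\longrightarrow G/\famS,\]
and this map is the quotient by a free action of the finite group $A$, however
the $S_x$ vary. Maps of this kind appear as rigid epimorphisms in the work of
Haran and Zalesskii on relative projectivity \cite{HZ22}.
\end{rmk}

\end{document}
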